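# Topological systems of any even dimension simulated using minimal time crystalline structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a spinless particle moving in one physical dimension can simulate a $2d$-dimensional topological system for every $d$. The particle is held in a harmonic trap and driven with the harmonics $\omega,\dots,d\omega$. It then hops on a $d$-dimensional time lattice with only $d+1$ sites per cell, whose lowest band is flat and has a unit $d$th Chern number. We prove that no such band can be obtained with a smaller cell or a lower top harmonic. Below an explicit drive strength, the gap and the Chern number persist in the exact quasienergy spectrum. A cell of $2d$ sites, again the smallest possible, yields a non-Abelian band whose lower Chern numbers all vanish.

---

*Introduction.* Quantum simulators give access to lattices that do not fit into ordinary space. A prominent target is the quantum Hall effect in $2d$ dimensions, which is governed by the $d$th Chern number [1–3]. It can be studied in a $d$-dimensional lattice whose $d$ adiabatic phases replace the missing quasimomenta [4–6]. Resonant driving supplies further lattice directions, because wave packets following one another along an orbit form a crystalline structure in time [7,8].

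On this basis, Braver, Anisimovas, and Sacha [9] obtained four simulated dimensions per physical one. In two physical dimensions they found, numerically, a gapped eight-dimensional (8D) system with a nonzero fourth Chern number. Its cell has 36 sites, and its invariant is a product of first Chern numbers. The gaps close when a third physical dimension is added, so the 12D case was left open.

Two general tools are also available. Giergiel, Hannaford, and Sacha [10] showed that Bragg pulses can connect temporal sites into an arbitrary graph. Guo and Peano [11] showed how to drive an oscillator so as to obtain a prescribed Hamiltonian in the secular approximation. A lattice of high dimension is therefore within reach. These works do not determine what resources a $d$th Chern number requires, or whether it survives in the exact Floquet spectrum. The standard targets, products of pumps and Dirac models, have at least $2^d$ sites per cell.

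In this Letter, we answer both questions. We construct a flat-band pump with a unit $d$th Chern number and $d+1$ sites per cell, and prove that this number is minimal. The drive of Ref. [11] realizes the pump in one physical dimension, with harmonics up to $d\omega$ whatever the lattice size. We then establish the gap and the Chern number without any secular or tight-binding approximation. Finally, we construct minimal non-Abelian bands and resolve the 12D problem in the barrier lattice of Ref. [9]. Dimensions are counted as in that work, as lattice directions plus adiabatic phases.

*Model.* In oscillator units with $\hbar=1$, the Hamiltonian is

$$
\hat H(t)=\Omega\,\hat n+V(\hat x,t),\qquad \hat n=\hat a^\dagger\hat a,\qquad \hat x=(\hat a+\hat a^\dagger)/\sqrt2 . \tag{1}
$$

The lattice will have $L\ge2$ cells along each of $d$ directions and $q$ sites per cell. We set

$$
s=L^d,\qquad S=qs,\qquad \omega=s\Omega,\qquad T=2\pi/\omega .
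$$

The sites are the $S$ orthonormal phase states [12]

$$
|w_\ell\rangle=\frac1{\sqrt S}\sum_{n=0}^{S-1}e^{-2\pi i n\ell/S}|n\rangle,\qquad \ell\in\mathbb Z_S . \tag{2}
$$

Free evolution for a time $T/q$ turns $|w_\ell\rangle$ into $|w_{\ell+1}\rangle$. A fixed detector thus records the same signal from every site, shifted in time by $\ell T/q$. In this sense the sites form a time lattice.

We fold this chain into $d$ dimensions with helical boundary conditions, as is done for photonic frequency lattices [13]. Site $c\in\{0,\dots,q-1\}$ of cell $\mathbf R\in\mathbb Z^d$ receives the label

$$
\ell=q\,j(\mathbf R)+c,\qquad j(\mathbf R)=\sum_{i=1}^dR_iL^{i-1}\bmod s .
$$

Every block of $L\times\dots\times L$ cells is labeled one-to-one.

Let $H(\mathbf k,\boldsymbol\varphi)=\sum_{\mathbf R}H_{\mathbf R}(\boldsymbol\varphi)e^{-i\mathbf k\cdot\mathbf R}$ be a $q\times q$ Bloch Hamiltonian of finite range, smooth and $2\pi$-periodic in the phases $\varphi_1,\dots,\varphi_d$. On the time lattice it becomes

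$$
\hat M=\sum_{\mathbf R,c,c'}\sum_{j'\in\mathbb Z_s}e^{-i\boldsymbol\theta\cdot\mathbf R}\,(H_{\mathbf R})_{cc'}\,|w_{q[j'+j(\mathbf R)]+c}\rangle\langle w_{qj'+c'}| . \tag{3}
$$

The uniform vector potential $\boldsymbol\theta$ lets the quasimomentum vary continuously in a finite sample. For $\kappa\in\mathbb Z_s$, the Bloch states are

$$
|\kappa,c\rangle=\frac1{\sqrt s}\sum_{j\in\mathbb Z_s}e^{2\pi i\kappa j/s}|w_{qj+c}\rangle=\frac1{\sqrt q}\sum_{\substack{0\le n<S\\ n\equiv\kappa\ (\mathrm{mod}\ s)}}e^{-2\pi inc/S}|n\rangle . \tag{4}
$$

In this basis $\hat M$ has the blocks $H(\boldsymbol\theta+\mathbf k_\kappa,\boldsymbol\varphi)$, where $(\mathbf k_\kappa)_i=2\pi\kappa L^{i-1}/s$. It vanishes on the levels $n\ge S$.

Following Ref. [11], we choose the potential

$$
V(x,t)=\sum_{m,n<S}M_{mn}f_{mn}(x)\,e^{-i(m-n)\Omega t},\qquad
f_{mn}(x)=\frac12\int_{-\infty}^{\infty} d\xi\,|\xi|\,\langle n|e^{-i\xi\hat x}|m\rangle\,e^{i\xi x}. \tag{5}
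$$

The profiles $f_{mn}$ are the pattern functions of homodyne tomography [14]. The potential is real and bounded, and its time average in the rotating frame equals $\hat M$ (Sec. I of the Supplementary Material).

By Eq. (4), $M_{mn}$ vanishes unless $s$ divides $m-n$. Hence $V$ has period $T$ and consists of a static part and the harmonics $\omega,\dots,(q-1)\omega$. A small cell therefore keeps the number of harmonics small.

*The tight-binding picture.* For a smooth band projector $P(\mathbf k,\boldsymbol\varphi)$ we define

$$
\mathrm{ch}_m(P)=\frac1{m!}\Big(\frac{i}{2\pi}\Big)^m\mathrm{Tr}\big[P(\mathrm dP)^{2m}\big],\qquad \nu_d=\int\mathrm{ch}_d(P). \tag{6}
$$

The integral runs over the torus oriented as $(\varphi_1,k_1,\dots,\varphi_d,k_d)$. The lower Chern numbers are the integrals of $\mathrm{ch}_m$, $0<m<d$, over $2m$-dimensional subtori. We write $\mathrm{ch}=\sum_m\mathrm{ch}_m$. For a nondegenerate band $|u\rangle$ one has $\mathrm{ch}=e^{F/2\pi}$, where $F=\mathrm dA$ and $A=i\langle u|\mathrm du\rangle$. For $d=4$, Eq. (6) is the invariant used in Ref. [9].

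We take $q=d+1$ and place the sites of each cell evenly along its body diagonal, at $\mathbf R+c\mathbf 1/q$ with $\mathbf 1=(1,\dots,1)$. Let $b(y)\ge0$ be a smooth function that equals one for $|y|\le\frac12-\frac1{2q}$ and zero for $|y|\ge\frac12$. The Wannier states are cut out by a cubic window that slides with the phases:

$$
|W_{\mathbf R}\rangle=\frac1{\sqrt{\mathcal N(\boldsymbol\varphi)}}\sum_{\mathbf R',c}\ \prod_{i=1}^d b\Big(R'_i-R_i+\frac cq-\frac{\varphi_i}{2\pi}\Big)\,|\mathbf R',c\rangle . \tag{7}
$$

Here $\mathcal N$ is the normalization.

The window is never empty. Call sublattice $c$ *cut along $i$* if $c/q-\varphi_i/2\pi$ lies closer than $1/(2q)$ to a half-odd integer. This condition defines an open arc of length $1/q$ modulo one, so each direction cuts at most one sublattice. There are $d$ directions and $d+1$ sublattices. Some sublattice is therefore not cut at all, and one of its sites has weight one in Eq. (7). Thus $\mathcal N\ge1$, and the states are smooth in $\boldsymbol\varphi$. The counting is borrowed from the classical covering of $\mathbb R^d$ by $d+1$ families of disjoint cubes [15].

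Windows with different $\mathbf R$ are disjoint, so the states (7) are orthonormal. We set

$$
\hat H_{\rm TB}=-\Delta\sum_{\mathbf R}|W_{\mathbf R}\rangle\langle W_{\mathbf R}|,\qquad\Delta>0 . \tag{8}
$$

This Hamiltonian has one flat band at $-\Delta$ and $d$ flat bands at zero. A hop changes each cell coordinate by at most one. Since

$$
|W_{\mathbf R}(\boldsymbol\varphi+2\pi\mathbf e_i)\rangle=|W_{\mathbf R+\mathbf e_i}(\boldsymbol\varphi)\rangle, \tag{9}
$$

the Hamiltonian is periodic in every phase. It is not a trigonometric polynomial in the phases, so the no-go theorems for strictly local flat Chern bands [16] do not apply.

The state $|W_{\mathbf 0}\rangle$ occupies at most one site of each sublattice. Let that site lie in cell $\mathbf R_c$ and carry the real amplitude $a_c$. The Bloch vector is then $u_c=a_ce^{-i\mathbf k\cdot\mathbf R_c}$, and

$$
A=\bar{\mathbf R}(\boldsymbol\varphi)\cdot\mathrm d\mathbf k,\qquad \bar{\mathbf R}=\sum_ca_c^2\,\mathbf R_c . \tag{10}
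$$

By Eq. (9), $\bar{\mathbf R}-\boldsymbol\varphi/2\pi$ is periodic. With $\eta_i=\mathrm d\varphi_i\wedge\mathrm dk_i/(2\pi)^2$, it follows that $F/2\pi\simeq\sum_i\eta_i$, where $\simeq$ denotes equality up to an exact form. Consequently,

$$
\mathrm{ch}(P)\simeq\prod_{i=1}^d(1+\eta_i),\qquad \nu_d=1 . \tag{11}
$$

The band is flat and $A$ has no $\mathrm d\varphi_i$ components. Adiabatic evolution under (8) therefore carries each Wannier state along with its window, without spreading. One cycle of $\varphi_i$ moves the particle by $\mathbf e_i$ and shifts the detector signal by $L^{i-1}T$. The $d$ pumping directions can thus be told apart with a single detector.

The construction is optimal in two respects, both proved in Sec. II.

1. A band of any degeneracy with $\nu_d\neq0$ requires $q\ge d+1$ sites per cell.
2. Suppose the resonant drive of a 1D well contains no harmonic above $h\omega$. Then a nondegenerate lowest or highest band of the secular Hamiltonian has $\nu_d=0$ for all $d>h$, however many levels take part.

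The first bound also shows that (8) is not separable. A product band built from subsystems with $d_1$ and $d_2$ pumping directions needs at least $(d_1+1)(d_2+1)>d_1+d_2+1$ sites per cell.

*The exact quasienergy spectrum.* The oscillator has infinitely many levels, and all of them fold into one Floquet zone. A gap of the secular Hamiltonian therefore need not be a gap of the driven system. The following result, proved in Sec. I, shows that here it is.

Let $H=-\Delta P(\mathbf k,\boldsymbol\varphi)$, where $P$ is any smooth finite-range projector of rank $r$. Suppose that

$$
\epsilon\equiv40\,r\,q^{1/2}s^{3/2}\,\frac{\Delta}{\Omega}\le\frac14 . \tag{12}
$$

Then, for all $\boldsymbol\theta$ and $\boldsymbol\varphi$, the full Hamiltonian (1) with the drive (5) has three properties.

* Every quasienergy lies within $\epsilon\Delta$ of $\kappa\Omega-\Delta$ or of $\kappa\Omega$ modulo $\omega$, for some $\kappa\in\mathbb Z_s$.
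* Exactly $r$ Floquet states lie near each value $\kappa\Omega-\Delta$. A gap of at least $(1-2\epsilon)\Delta\ge\Delta/2$ separates them from the rest of the spectrum.
* As functions of $(\boldsymbol\varphi,\boldsymbol\theta)$, these $r$ states have the same Chern numbers as $P$.

For the pump (8) we have $r=1$. **For every $d$ and $L$, the driven 1D particle thus has isolated, nondegenerate Floquet states with $\nu_d=1$.**

As in Ref. [9], let us take two cells per direction. The 8D system then has 5 sites per cell and 80 sites in total, against 36 and 576 in that work, and it uses one physical dimension instead of two. The 12D system has 7 sites per cell, 448 sites in total, and six harmonics. Condition (12) holds for $\Delta/\Omega\le4\times10^{-5}$ and $\Delta/\Omega\le4\times10^{-6}$, respectively.

*Higher-dimensional extensions.* Although the Hamiltonian (8) is not separable, its band has the same Chern numbers as a product of $d$ pumps. One may ask instead for topology that appears only in the full $2d$ dimensions. In Sec. III we construct, for $d\ge2$, a flat finite-range band with

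$$
q=2d,\qquad r=d,\qquad \mathrm{ch}(P)\simeq d+\eta_1\cdots\eta_d . \tag{13}
$$

It has $\nu_d=1$, and all its lower Chern numbers vanish. No product of bands of lower-dimensional subsystems has this property, since it would inherit a nonzero lower Chern number from each factor. Section II shows that $2d$ sites are necessary. In 12D the cell has 12 sites, compared with 64 for the Dirac model, at the price of longer hops. The exact result above applies to this band as well.

More physical dimensions relax the requirements on the drive. Driving the three axes of a trap independently gives a $6d$-dimensional system with $\nu_{3d}=1$. The three errors add, so the gap is at least $(1-6\epsilon)\Delta$. For $d=L=2$, a 12D system needs 12 levels per axis and only the harmonics $\omega$ and $2\omega$. At $\Delta/\Omega=10^{-4}$ its gap exceeds $2\Delta/3$. With 32 levels per axis one reaches 18D.

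A 12D time-space structure also exists in the barrier lattice of Ref. [9]. Section IV treats that lattice in the secular and weak-tunneling limits. With three spatial sites per cell, three copies close the gaps at the extreme bands for every modulation amplitude. With four sites and a single drive frequency, the lowest band remains isolated and has $|\nu_6|=1$.

*Conclusions.* A single physical dimension suffices for a gapped system with a nonzero Chern number of any order. The smallest cell has $d+1$ sites, or $2d$ if the lower Chern numbers must vanish, and both minima are attained by explicit flat-band models. The gap and the invariants hold for the exact evolution in an ideal harmonic trap.

The total number of sites still grows as $L^d$, as in any $d$-dimensional sample, and the ratio $\Delta/\Omega$ allowed by (12) falls accordingly. Condition (12) is only sufficient. We have not studied stronger drives, trap anharmonicity, or the finite resolution of the potential, all of which matter for an experiment.

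---

# Supplementary Material

## I. Bound on the Floquet Hamiltonian

We write $\mathcal T=sT=2\pi/\Omega$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$. Since $-\hat M/\Delta$ is a projector of rank $rs$, we have $\|\hat M\|_2=\Delta\sqrt{rs}$.

Let $\hat D(\boldsymbol\xi)=e^{i(\xi_1\hat x+\xi_2\hat p)}$ and $\chi(\boldsymbol\xi)=\mathrm{Tr}[\hat M\hat D^\dagger(\boldsymbol\xi)]$. The function $\chi$ is a polynomial times a Gaussian. The Weyl expansion and its Plancherel identity read

$$
\hat M=\int\frac{d^2\xi}{2\pi}\,\chi\hat D,\qquad \|\hat M\|_2^2=\int\frac{d^2\xi}{2\pi}\,|\chi|^2 . \tag{S1}
$$

With $\mathbf n_t=(\cos\Omega t,\sin\Omega t)$, the drive (5) in the rotating frame is

$$
\hat V_I(t)=e^{i\Omega t\hat n}Ve^{-i\Omega t\hat n}=\frac12\int_{-\infty}^{\infty} d\xi\,|\xi|\,\chi(\xi\mathbf n_t)\hat D(\xi\mathbf n_t). \tag{S2}
$$

During the time $\mathcal T$, the line $\xi\mathbf n_t$ sweeps the plane twice. For $0\le t\le\mathcal T$, we therefore have

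$$
\hat K(t)\equiv\int_0^t\hat V_I\,dt'=\mathcal T\int\frac{d^2\xi}{2\pi}\,\zeta_t\,\chi\hat D ,
$$

where $\zeta_t(\boldsymbol\xi)\in\{0,\frac12,1\}$ and $\zeta_{\mathcal T}=1$. Equation (S1) gives

$$
\hat K(\mathcal T)=\mathcal T\hat M,\qquad \|\hat K(t)\|\le\|\hat K(t)\|_2\le\beta\equiv\mathcal T\|\hat M\|_2 . \tag{S3}
$$

The first identity is the result of Ref. [11].

Next we bound the drive itself. The function $|\boldsymbol\xi|^2\chi$ is the Weyl coefficient of

$$
[\hat x,[\hat x,\hat M]]+[\hat p,[\hat p,\hat M]]=2\big(\hat a\hat a^\dagger\hat M-\hat a\hat M\hat a^\dagger-\hat a^\dagger\hat M\hat a+\hat M\hat a^\dagger\hat a\big).
$$

Because $\hat M$ is supported on $n<S$, each of the four terms has Hilbert–Schmidt norm at most $S\|\hat M\|_2$. With the weight $\varrho=1+|\boldsymbol\xi|^2/(8S)$, it follows that

$$
\int\frac{d^2\xi}{2\pi}\,\varrho^2|\chi|^2\le4\|\hat M\|_2^2,\qquad\text{while}\qquad \int\frac{d^2\xi}{2\pi}\,\varrho^{-2}=4S .
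$$

Equation (S2) and the Cauchy–Schwarz inequality now yield

$$
\int_0^{\mathcal T}\|\hat V_I\|\,dt\le\mathcal T\int\frac{d^2\xi}{2\pi}|\chi|\le\gamma\equiv4\sqrt S\,\beta . \tag{S4}
$$

By (12), $\gamma\sqrt{rs}=\pi\epsilon/5$. Hence $\gamma\le\pi/20$, and also $\beta\le\gamma/4$.

Let $\hat U_I$ be the rotating-frame propagator. We integrate its equation of motion by parts, as in Ref. [17]:

$$
\hat U_I(t)-1=-i\hat K(t)\hat U_I(t)+\int_0^t\hat K\hat V_I\hat U_I\,dt' .
$$

Thus $\|\hat U_I(t)-1\|\le\beta(1+\gamma)<\frac12$. For $\hat X=\hat U_I(\mathcal T)-1$ we obtain

$$
\|\hat X+i\mathcal T\hat M\|=\Big\|\int_0^{\mathcal T}\hat V_I(\hat U_I-1)\,dt\Big\|\le\beta\gamma(1+\gamma). \tag{S5}
$$

Since $e^{-2\pi i\hat n}=1$, the laboratory propagator satisfies $\hat U(\mathcal T)=1+\hat X$. We define the exact Floquet Hamiltonian by the convergent series $\hat H_F=(i/\mathcal T)\log(1+\hat X)$. For $\|\hat X\|\le\frac12$ one has $\|\log(1+\hat X)-\hat X\|\le\|\hat X\|^2$. Therefore

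$$
\|\hat H_F-\hat M\|\le\frac{\beta\gamma}{\mathcal T}\Big[1+\gamma+\frac{(1+\gamma)^2}4\Big]\le\frac32\gamma\sqrt{rs}\,\Delta=\frac{3\pi}{10}\epsilon\Delta<\epsilon\Delta . \tag{S6}
$$

This bound holds on the entire Hilbert space. The spectrum of $\hat H_F$ thus lies within $\epsilon\Delta$ of $\{-\Delta,0\}$. Let $\hat P_F$ project onto the part near $-\Delta$.

It remains to pass from $\mathcal T$ to the drive period. We have $\hat U(\mathcal T)=\hat U(T)^s$, so $\hat Z=\hat U(T)e^{iT\hat H_F}$ commutes with $\hat H_F$ and obeys $\hat Z^s=1$. Its spectral projectors are

$$
\hat Q_\kappa=\frac1s\sum_{j=0}^{s-1}e^{2\pi i\kappa j/s}\hat Z^j .
$$

On the range of $\hat Q_\kappa$, one has $\hat U(T)=e^{-iT(\kappa\Omega+\hat H_F)}$. Condition (12) ensures $2\Delta<\Omega$, so this proves the stated location of the quasienergies and the gap.

Finally, replace $V$ by $\lambda V$ with $0<\lambda\le1$. Then $\Delta$ and $\epsilon$ are both multiplied by $\lambda$, and (S6) becomes

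$$
\|\hat H_F(\lambda)/\lambda-\hat M\|\le\lambda\epsilon\Delta .
$$

Because the drive is bounded, $\hat H_F/\lambda$ and $\hat Z$ are norm-continuous in $\lambda$ and smooth in $(\boldsymbol\varphi,\boldsymbol\theta)$. As $\lambda\to0$ they tend uniformly to $\hat M$ and $e^{-2\pi i\hat n/s}$. The gap of $\hat H_F/\lambda$ stays open throughout.

The projector $\hat P_F\hat Q_\kappa$ is therefore continuously deformed into the block $P(\boldsymbol\theta+\mathbf k_\kappa,\boldsymbol\varphi)$ in the fixed basis (4). Rank and Chern numbers are unchanged by such a deformation, which completes the proof.

## II. The smallest cell and the highest harmonic

We use standard properties of the Chern character [18]. Its cohomology class depends only on the isomorphism class of the band as a vector bundle. It is additive under direct sums and multiplicative under tensor products.

We first show that $\nu_d\ne0$ requires $q\ge d+1$. The argument is Rosset's proof of the Amitsur–Levitzki identity [19], applied to $\mathrm dP$. The entries of the $q\times q$ matrix $Y=(\mathrm dP)^2$ are two-forms and so commute. Moving one factor cyclically in $\mathrm{Tr}(\mathrm dP)^{2m}$ changes its sign, so $\mathrm{Tr}\,Y^m=0$ for all $m\ge1$. By Newton's identities, the characteristic polynomial of $Y$ is $z^q$. The Cayley–Hamilton theorem gives $Y^q=0$. Hence

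$$
q\le d\quad\Longrightarrow\quad \mathrm{ch}_d(P)=0\ \text{ at every point}. \tag{S7}
$$

Suppose next that $\nu_d\ne0$ while all lower Chern numbers vanish. The forms $\mathrm{ch}_m$ with $0<m<d$ are then exact. Newton's identities express the $d$th Chern class as

$$
c_d\simeq(-1)^{d-1}(d-1)!\,\mathrm{ch}_d\not\simeq0 .
$$

A bundle of rank below $d$ has $c_d=0$, so $P$ has rank at least $d$. The same holds for $1-P$, because $\mathrm{ch}(1-P)\simeq q-\mathrm{ch}(P)$. Hence $q\ge2d$.

For the bound on the harmonics, consider an $s{:}1$ resonance involving any finite number of levels of a 1D well. Let the drive contain no harmonic above $h\omega$. The secular Hamiltonian then couples level $n$ only to the levels $n\pm s,\dots,n\pm hs$. On each ladder $n=\kappa+sm$ it is a matrix $H$ with $H_{mm'}=0$ for $|m-m'|>h$.

Assume that $H$ depends smoothly on $2d$ periodic parameters and that its lowest eigenvalue $E$ is always nondegenerate. Let $u$ be the normalized eigenvector. The highest eigenvalue is treated by reversing the sign of $H$.

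Consecutive nonzero components of $u$ are at most $h$ apart. Otherwise $u=u_<+u_>$, with two nonzero parts that $H$ does not connect, and

$$
0=\langle u_<|(H-E)|u_<\rangle+\langle u_>|(H-E)|u_>\rangle .
$$

Since $H-E\ge0$, both parts would be ground states, contradicting nondegeneracy. It follows that some nonzero component lies within $h/2$ of the mean index $\bar m=\sum_m m|u_m|^2$.

Choose a smooth function $g(y)$ that is positive for $|y|<(h+1)/2$ and zero elsewhere. Define $v\in\mathbb C^{h+1}$ by

$$
v_c=\sum_{m\equiv c\ (\mathrm{mod}\ h+1)}g(m-\bar m)\,u_m . \tag{S8}
$$

Each sum contains at most one nonzero term, and at least one sum contains such a term. Thus $v\ne0$. The coefficients $g(m-\bar m)$ are smooth and independent of the phase of $u$. Equation (S8) is therefore an isomorphism from the band onto a band with $h+1$ components. By (S7), $\nu_d=0$ whenever $d>h$.

## III. The non-Abelian band

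The existence of a bundle with the properties (13) follows from the classical result $\pi_{2d-1}U(d)=\mathbb Z$; explicit generators are reviewed in Ref. [20]. Here we need a representative with finite hopping range. We obtain one by applying the standard gluing construction [18] to the pump (8).

Let $d\ge2$, and let $P'$ be the projector of (8) with $d-1$ pumping directions. It is a $d\times d$ matrix. For a subset $I\subseteq\{1,\dots,d-1\}$, define $P_I$ by setting $k_i=\varphi_i=0$ in $P'$ for all $i\notin I$. Equation (11) gives $\mathrm{ch}(P_I)\simeq\prod_{i\in I}(1+\eta_i)$. We introduce the unitary matrices

$$
\Gamma_I=1+(e^{-ik_d}-1)P_I,\qquad \Gamma=\prod_I\Gamma_I^{\,\sigma_I},\qquad\sigma_I=(-1)^{d-1-|I|}, \tag{S9}
$$

with the factors in any fixed order.

Let $\alpha(\varphi_d)$ be smooth, equal to $0$ near $\varphi_d=0$ and $2\pi$, and equal to $\pi/2$ near $\varphi_d=\pi$. We define $P[\Gamma]=\Phi\Phi^\dagger$ through the $2d\times d$ matrix

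$$
\Phi=\begin{pmatrix}\cos\alpha\;\mathbb 1\\ \sin\alpha\;\mathbb 1\end{pmatrix}\ \ (0\le\varphi_d\le\pi),\qquad
\Phi=\begin{pmatrix}\cos\alpha\;\Gamma\\ \sin\alpha\;\mathbb 1\end{pmatrix}\ \ (\pi\le\varphi_d\le2\pi). \tag{S10}
$$

The columns are orthonormal, and $P[\Gamma]$ is a smooth periodic projector of rank $d$. Each factor in (S9) has hopping range at most one along every axis. The range of $P[\Gamma]$ is thus at most $2^{d-1}$ cells, independently of $L$.

The frame obeys $\Phi(2\pi)=\Phi(0)\Gamma$, so the band is a trivial bundle whose two ends are glued by $\Gamma$. Homotopic gluing matrices give isomorphic bundles. Moreover, $\mathrm{diag}(\Gamma_1\Gamma_2,\mathbb 1)$ is homotopic to $\mathrm{diag}(\Gamma_1,\Gamma_2)$, by rotating $\Gamma_2$ from the first block into the second. Hence the class of $\mathrm{ch}(P[\Gamma])-d$ is additive under multiplication of gluing matrices.

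A single factor $\Gamma_I$ glues the range of $1-P_I$ trivially and the range of $P_I$ with the phase $e^{-ik_d}$. By Eq. (9), this is the gluing phase of the 1D pump, whose Chern character is $1+\eta_d$. Therefore

$$
\mathrm{ch}(P[\Gamma_I])-d\simeq\eta_d\prod_{i\in I}(1+\eta_i).
$$

Adding the contributions with their signs, we find

$$
\mathrm{ch}(P[\Gamma])-d\simeq\eta_d\sum_I\sigma_I\prod_{i\in I}(1+\eta_i)=\eta_d\prod_{i=1}^{d-1}\big[(1+\eta_i)-1\big]=\eta_1\cdots\eta_d ,
$$

which is Eq. (13).

## IV. The sixth Chern number in the barrier lattice

This section alone relies on the secular and weak-tunneling approximations. We rescale the lattice of Ref. [9] so that each site has length $\pi$, allow $q_x$ sites per cell, and keep one driving term:

$$
\hat H=\hat p^2+V_0\sum_j\delta(x-j\pi)+U_0\cos\Big(\varphi_x+\frac{2\pi\lfloor x/\pi\rfloor}{q_x}\Big)+\Lambda\cos(sx)\cos(\omega t+\varphi_t).
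$$

Here $s$ is even and $\omega=2s\mu$, so the resonance is centered on level $\mu$.

We expand the wave function in the states $\sqrt{2/\pi}\,\sin nx$ restricted to site $j$, with amplitudes $c_{j,n}$. To first order in $n/V_0$, a barrier lowers the energy by the squared jump of $\psi'$ divided by $V_0$. This gives the term

$$
-\sum_{j,n}J_n|c_{j+1,n}-c_{j,n}|^2,\qquad J_n=\frac{2n^2}{\pi V_0}.
$$

In the rotating frame, the level energies are $(n-\mu)^2$ up to a constant. The drive couples $n$ to $n+s$ with the amplitude $\frac14\Lambda e^{-i\varphi_t}$ in every site.

We let $\mu\to\infty$ at fixed $J=J_\mu$. Then $J_n\to J$ for the resonant levels, and the secular Hamiltonian separates into two parts. The spatial part is the Harper chain with hopping $J$ and onsite energies $U_0\cos(\varphi_x+2\pi j/q_x)$. The temporal part is

$$
\hat H_t=-\partial_\Theta^2+\tfrac12\Lambda\cos(s\Theta-\varphi_t).
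$$

This lattice slides rigidly with $\varphi_t$, so its lowest band has $|\nu_1|=1$ [4]. As $\Lambda$ grows, the width $W_t$ of that band tends to zero and the gap above it diverges.

Let the lowest Harper band have width $W_x$, with a gap $G_x$ above it. For large $\Lambda$, the gap above the lowest band of three independent copies is

$$
G_{12}=G_x-2W_x-3W_t . \tag{S11}
$$

For $q_x=3$ and $u=U_0/2$, the characteristic equation of the Bloch matrix is

$$
E^3-3(J^2+u^2)E=2J^3\cos k+2u^3\cos3\varphi_x .
$$

Measure energy in units of $\sqrt{J^2+u^2}$. The left side then has no free parameter, and the range of the right side is smallest at $|u|=J$. That choice gives the narrowest bands and the widest gaps. There, the lowest band is $[-1-\sqrt3,\,-2]J$ and the next one starts at $(1-\sqrt3)J$. Hence

$$
G_x-2W_x=(5-3\sqrt3)J<0 .
$$

No modulation amplitude opens the gap (S11). The same holds at the highest band, because the Harper spectrum is symmetric.

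For $q_x=4$ and $U_0=2J$, the characteristic equation is

$$
(E/J)^4-8(E/J)^2+4=2\cos k+2\cos4\varphi_x .
$$

The lowest band is $\big[-2\sqrt2,\,-\sqrt{4+2\sqrt2}\,\big]J$, and the next one starts at $-\sqrt{4-2\sqrt2}\,J$. Thus $G_x-2W_x>1.1J$, and $G_{12}>J$ once $W_t<J/30$.

The lowest Harper band has $|\nu_1|=1$ [21]. The lowest band of the three copies is therefore an isolated product of six bands with $|\nu_1|=1$, and it has $|\nu_6|=1$.
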